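\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cc}{C_{\mathsf{c}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Measures with Meyer set support]{An Elementary Approach to the Fourier Analysis of Measures with Meyer Set Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Strungaru's theorem on Fourier transformable measures with Meyer set support. The theorem says that such a measure has a generalized Eberlein decomposition inside every covering model set with compact window, that its Fourier transform and the three spectral components of the transform are norm almost periodic, and that it is a linear combination of positive definite measures with Meyer set support. We replace the theory of twice Fourier transformable measures by the integration of one identity with non-negative terms. We deduce norm almost periodicity from a Bernstein inequality on the circle, without any structure theory. This also gives an explicit estimate for the almost periods, with an absolute constant. We end with an application to diffraction.
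\end{abstract}

\maketitle

\section{Introduction}

Quasicrystals \cite{She} have sharp diffraction peaks although they are not periodic, and Meyer sets \cite{Mey,Moo} are among their standard mathematical models. In Hof's formalism \cite{Hof,TAO}, a structure has an autocorrelation measure $\gamma$, and its diffraction is the Fourier transform
\[
\widehat{\gamma}=(\widehat{\gamma})_{pp}+(\widehat{\gamma})_{ac}+(\widehat{\gamma})_{sc}\,,
\]
written here as the sum of its pure point, absolutely continuous and singular continuous parts. One would like to know how much order each part inherits from the structure, and whether each is itself the Fourier transform of a measure.

The coarser splitting into a pure point and a continuous part corresponds to the Eberlein decomposition of $\gamma$ \cite{GA}, which was studied for Meyer sets in \cite{S05,S17,Auj}. Strungaru \cite{S20} answered both questions for all three parts, for every Fourier transformable $\gamma$ supported in a Meyer set $\Lambda$. He proved that each part is the transform of a measure with Meyer set support, which gives the \textbf{generalized Eberlein decomposition} of $\gamma$. He also proved that $\widehat{\gamma}$ and its parts are norm almost periodic, and that $\gamma$ is a linear combination of positive definite measures. These results form \cite[Thm.~9.1]{S20}.

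\smallskip

The proof in \cite{S20} rests on a ping-pong lemma, which goes from $G$ to $\widehat{G}$ and back. It needs the inversion and convolution theorems for unbounded measures, the double transformability of weighted model sets, and a criterion for double transformability from \cite{RS}. Norm almost periodicity takes three further sections. There $\Lambda$ is embedded in a new cut and project scheme with compactly generated internal group, the structure theorem is applied to that group, and a theorem of \cite{S17} is extended to weights of Schwartz decay by estimating lattice sums.

Two later papers return to these results. In \cite{S23a} the ping-pong lemma is improved, but it still uses a twice transformable comb, and almost periods are still taken from the transform of that comb. In \cite{S23b} the measure is lifted to the lattice of the scheme. That approach takes the decomposition into positive definite measures from \cite{S20} as an input, and again uses the structure theorem.

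\smallskip

Our aim is to prove all of \cite[Thm.~9.1]{S20} without these tools. We obtain the decomposition in Theorem~\ref{T-dec}, norm almost periodicity in Theorem~\ref{T-nap} and the statement on positive definiteness in Theorem~\ref{T-pd}. The full statement is Theorem~\ref{T-main}. Apart from basic duality and the uniqueness of the Fourier transform, the only harmonic analysis behind it is Poisson's formula for a lattice. We also obtain the inequality
\begin{equation}\label{E-intro}
\|T_\chi\mu-\mu\|_K\;\le\;8\,\|\mu\|_K\,\sup_{x\in\Lambda}|\chi(x)-1|\qquad(\chi\in\widehat{G})\,,
\end{equation}
where $\mu$ is $\widehat{\gamma}$ or any of its three parts.

\smallskip

Let us describe the strategy, and what we take from earlier work.

From \cite[Lemma~3.3]{S20} we keep the observation that $\gamma=\check{\nu}\,\omega_h$, with $\omega_h$ a weighted model set and $\nu$ a finite measure, together with the idea of splitting $\nu$. Our first simplification is to compute the transform of every product $\check{\nu}\,\omega_h$ directly. By linearity we may assume that $\nu$ and $\check{h}$ are non-negative. Poisson's formula then has non-negative terms and can be integrated against $\nu$ with no estimates (Lemma~\ref{L-pos}). The case $\nu=\delta_0$ is the known Poisson formula for weighted model sets \cite{Mey,RS}. A reduction to positive pieces also appears in \cite[Sect.~8]{S20}, where it comes after the ping-pong lemma. Doing it first makes the return trip from $\widehat{G}$ unnecessary.

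Our second and larger simplification is a different proof of almost periodicity. If $|\chi-1|\le\eps$ on $\Lambda$, then on $\Lambda$ we can write
\[
\chi-1=\sum_{n\in\ZZ}c_n\chi^n\qquad\text{with}\qquad\sum_{n\in\ZZ}|c_n|\le8\eps\,.
\]
Multiplying by $\gamma$ and transforming gives $T_\chi\widehat{\gamma}-\widehat{\gamma}=\sum_nc_nT_{n\chi}\widehat{\gamma}$, and \eqref{E-intro} follows from the triangle inequality. This is an argument of Bernstein type. Its counterpart for bounded functions with spectrum in $\Lambda$ belongs to Meyer's theory of harmonious sets \cite{Mey}, and we construct the $c_n$ by the arcsine device of Bonsall and Crabb \cite{BC}. For the individual atoms of $\widehat{\gamma}$, an estimate similar to \eqref{E-intro} was proved by averaging in \cite[Thm.~3.1]{S13}.

\section{Definitions and Notation}

We fix a second countable locally compact Abelian group (LCAG) $G$. Its dual $\widehat{G}$ is again second countable, and is written additively. Measures are complex Radon measures. For $u\in\Cc(G)$ and a finite measure $\nu$ on $\widehat{G}$, put
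\[
\tilde{u}(x)=\overline{u(-x)}\,,\qquad
\check{u}(\chi)=\int_G\chi(x)u(x)\dd x\,,\qquad
\check{\nu}(x)=\int_{\widehat{G}}\chi(x)\dd\nu(\chi)\,.
\]

On any LCAG $X$, we call a function $u*\tilde{u}$ with $u\in\Cc(X)$ a \textbf{square}. Its transform $|\check{u}|^2$ is non-negative. A character times a square is a square, and so is the tensor product of two squares. The span of the functions $u*v$ with $u,v\in\Cc(X)$ is denoted by $K_2(X)$. By the polarisation identity
\[
4\,u*\tilde{v}=\sum_{j=0}^3 i^j\,(u+i^jv)*\widetilde{(u+i^jv)}\,,
\]
every element of $K_2(X)$ is a finite sum of squares with coefficients in $\{\pm1,\pm i\}$.

We need two standard cut-off functions.

\begin{lemma}\label{L-cut}
Let $X$ be an LCAG.
\begin{itemize}
\item[(a)] If $W\subseteq O\subseteq X$ with $W$ compact and $O$ open, there is $h\in K_2(X)$ with $h=1$ on $W$ and $\supp(h)\subseteq O$.
\item[(b)] If $K\subseteq\widehat{X}$ is compact, there is a square $g$ with $\check{g}\ge1$ on $K$.
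\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose a compact symmetric neighbourhood $V$ of $0$ with $W+V+V+V\subseteq O$. Take $h=u*v$, where $u\in\Cc(X)$ equals $1$ on $W+V$ and is supported in $W+V+V$, and $v\in\Cc(X)$ has integral $1$ and is supported in $V$.

(b) Take $g=u*\tilde{u}$, where $u\ge0$ has integral $2$ and is supported in a neighbourhood of $0$ on which $|\chi-1|\le\frac12$ for all $\chi\in K$.
\end{proof}

\begin{definition}
A measure $\gamma$ on $G$ is \textbf{Fourier transformable}, with transform the measure $\widehat{\gamma}$ on $\widehat{G}$, if
\[
\check{g}\in L^1(|\widehat{\gamma}|)\quad\text{and}\quad
\int_G g\dd\gamma=\int_{\widehat{G}}\check{g}\dd\widehat{\gamma}
\qquad\text{for all }g\in K_2(G)\,.
\]
It is \textbf{positive definite} if $\int g\dd\gamma\ge0$ for every square $g$.
\end{definition}

The transform is unique \cite[Thm.~2.1]{AG}, and it determines $\gamma$ because $K_2(G)$ is dense in $\Cc(G)$. Clearly, a measure with a positive transform is positive definite.

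\begin{definition}
For a measure $\mu$ on $\widehat{G}$ and a compact set $K\subseteq\widehat{G}$, put
\[
T_\chi\mu=\delta_\chi*\mu\,,\qquad
\|\mu\|_K=\sup_{\eta\in\widehat{G}}|\mu|(\eta+K)\,.
\]
We call $\mu$ \textbf{translation bounded} if $\|\mu\|_K<\infty$ for all compact $K$. It is \textbf{norm almost periodic} \cite{BM} if, in addition, $\{\chi:\|T_\chi\mu-\mu\|_K<\eps\}$ is relatively dense for all compact $K$ and all $\eps>0$.
\end{definition}

The letter $\alpha$ always ranges over $\{pp,ac,sc\}$, and $\mu_\alpha$ is the corresponding part in the Lebesgue decomposition of $\mu$. Each of the three types is preserved by translations and by locally absolutely convergent countable sums. Hence
\begin{equation}\label{E-leb}
\Bigl(\sum_n a_nT_{\chi_n}\mu\Bigr)_\alpha=\sum_n a_nT_{\chi_n}\mu_\alpha
\end{equation}
whenever the countable sum $\sum_n|a_n|\,T_{\chi_n}|\mu|$ is finite on compact sets.

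\smallskip

We turn to Meyer sets, for which we refer to \cite{Mey,Moo}.

\begin{definition}
A \textbf{cut and project scheme} (CPS) $(G,H,\cL)$ consists of $G$, an LCAG $H$, and a lattice $\cL\subseteq G\times H$ which projects injectively to $G$ and densely to $H$. We write $\cL=\{(x,x^\star):x\in L\}$ and, for $W\subseteq H$,
\[
\oplam(W)=\{x\in L:x^\star\in W\}\,.
\]
A \textbf{Meyer set} is a relatively dense subset of $G$ contained in $\oplam(W)$ for some CPS and some compact $W$.
\end{definition}

If $W$ is compact, then $\oplam(W)$ meets every compact set in finitely many points. So does $\oplam(W)-\oplam(W)\subseteq\oplam(W-W)$, and therefore $\oplam(W)$ is uniformly discrete.

If $V\subseteq H$ is open and non-empty, then $\oplam(V)$ is relatively dense. Indeed, $\cL+(G\times(-V))=G\times H$ by denseness. Since $\cL$ is cocompact, already $\cL+(Q\times(-V))=G\times H$ for some compact $Q$. Applied to the points of $G\times\{0\}$, this gives $\oplam(V)+Q=G$.

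The annihilator $\cL^0$ of $\cL$ defines the \textbf{dual CPS} $(\widehat{G},\widehat{H},\cL^0)$ \cite{Moo}. We write its points as $(y,y^\star)$, so that $y(x)\,y^\star(x^\star)=1$ for all $x\in L$. We scale the Haar measure of $H$ so that $\cL$ has density one. Poisson's formula then says that, for every square $f=u*\tilde{u}$ on $G\times H$,
\begin{equation}\label{E-psf}
\sum_{(x,x^\star)\in\cL}f(x,x^\star)=\sum_{(y,y^\star)\in\cL^0}\check{f}(y,y^\star)\,.
\end{equation}
This is Parseval's identity for the periodisation of $u$ on the compact group $(G\times H)/\cL$; see also \cite[Thm.~3.1]{RS}.

Finally, for $h\in K_2(H)$ and a finite measure $\nu$ on $\widehat{G}$, we write
\[
\omega_h=\sum_{(x,x^\star)\in\cL}h(x^\star)\,\delta_x\,,\qquad
\omega_{\check{h}}*\nu=\sum_{(y,y^\star)\in\cL^0}\check{h}(y^\star)\,T_y\nu\,.
\]
The first sum is locally finite. The convergence of the second is part of the next lemma.

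\section{A Positivity Lemma for measures with Meyer set support}\label{S-pos}

In Sections~\ref{S-pos}--\ref{S-pd}, $(G,H,\cL)$ is an arbitrary CPS and $W\subseteq H$ is an arbitrary compact set.

\begin{lemma}[Positivity Lemma]\label{L-pos}
Let $h\in K_2(H)$ and let $\nu$ be a finite measure on $\widehat{G}$. Then $\check{h}(y^\star)\neq0$ for only countably many $(y,y^\star)\in\cL^0$, and $\sum|\check{h}(y^\star)|\,T_y|\nu|$ is translation bounded. Moreover, $\check{\nu}\,\omega_h$ is Fourier transformable and
\[
\widehat{\check{\nu}\,\omega_h}=\omega_{\check{h}}*\nu\,.
\]
\end{lemma}

\begin{proof}
By bilinearity and the triangle inequality, we may assume that $h$ is a square and that $\nu\ge0$. Let $g$ be a square on $G$ and let $\chi\in\widehat{G}$. Formula \eqref{E-psf} for the square $(\chi g)\otimes h$ reads
\begin{equation}\label{E-chi}
\sum_{(x,x^\star)\in\cL}\chi(x)g(x)h(x^\star)=\sum_{(y,y^\star)\in\cL^0}\check{g}(\chi+y)\,\check{h}(y^\star)\,.
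\end{equation}
The sum on the left is finite, and all terms on the right are non-negative.

Taking $\chi=0$ and using Lemma~\ref{L-cut}(b), we get $\sum_{y\in K}\check{h}(y^\star)<\infty$ for every compact $K\subseteq\widehat{G}$. As $\widehat{G}$ is $\sigma$-compact, only countably many $\check{h}(y^\star)$ are non-zero. Thus $\sigma:=\omega_{\check{h}}*\nu$ is a countable sum of positive measures. Integrating \eqref{E-chi} against $\nu$ gives, by monotone convergence,
\begin{equation}\label{E-int}
\int_G g\,\check{\nu}\dd\omega_h=\int_{\widehat{G}}\check{g}\dd\sigma\,.
\end{equation}

Given a compact $K$, choose $g$ with $\check{g}\ge1$ on $K$. Then \eqref{E-int}, applied to the squares $\overline{\eta}g$, yields
\[
\sigma(\eta+K)\le\nu(\widehat{G})\int_G|g|\dd|\omega_h|\qquad\text{for all }\eta\in\widehat{G}\,.
\]
So $\sigma$ is a translation bounded measure. Since the squares span $K_2(G)$, \eqref{E-int} says that $\sigma$ is the Fourier transform of $\check{\nu}\,\omega_h$.
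\end{proof}

All the measures we are interested in have this form. The identity below is from the proof of \cite[Lemma~3.3]{S20}.

\begin{lemma}\label{L-fac}
Let $\gamma$ be a Fourier transformable measure supported in $\oplam(W)$, and let $h\in K_2(H)$ equal $1$ on $W$. Then $\gamma=\check{\nu}\,\omega_h$ for some finite measure $\nu$ on $\widehat{G}$.
\end{lemma}

\begin{proof}
Both $\gamma$ and $\omega_h$ are supported in the uniformly discrete set $\Gamma=\oplam(\supp(h))$. By Lemma~\ref{L-cut}(a), there is $g\in K_2(G)$ with $g(0)=1$ which vanishes at all other points of $\Gamma-\Gamma$. The measure $\nu=\check{g}\,\widehat{\gamma}$ is finite, and for $x\in\Gamma$ we have
\[
\gamma(\{x\})=\int_G g(t-x)\dd\gamma(t)=\int_{\widehat{G}}\chi(x)\check{g}(\chi)\dd\widehat{\gamma}(\chi)=\check{\nu}(x)\,.
\]
The claim follows, since $h(x^\star)=1$ whenever $\gamma(\{x\})\neq0$.
\end{proof}

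\section{On the generalized Eberlein decomposition}

\begin{theorem}\label{T-dec}
Let $\gamma$ be a Fourier transformable measure supported in $\oplam(W)$. For each $\alpha$ there is a unique Fourier transformable measure $\gamma^{(\alpha)}$ with transform $(\widehat{\gamma})_\alpha$. These three measures are supported in $\oplam(W)$, and their sum is $\gamma$.

Moreover, for every $h\in K_2(H)$ equal to $1$ on $W$, there is a finite measure $\nu$ with
\begin{equation}\label{E-conv}
\widehat{\gamma}=\omega_{\check{h}}*\nu\qquad\text{and}\qquad
(\widehat{\gamma})_\alpha=\omega_{\check{h}}*\nu_\alpha\quad\text{for all }\alpha\,.
\end{equation}
\end{theorem}

\begin{proof}
Such functions $h$ exist by Lemma~\ref{L-cut}(a). Take any of them, and write $\gamma=\check{\nu}\,\omega_h$ by Lemma~\ref{L-fac}. Lemma~\ref{L-pos} gives the first formula in \eqref{E-conv}, and \eqref{E-leb} gives the second. Put
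\[
\gamma^{(\alpha)}:=\check{\nu_\alpha}\,\omega_h\,.
\]
These measures add up to $\gamma$, and by Lemma~\ref{L-pos} their transforms are $\omega_{\check{h}}*\nu_\alpha=(\widehat{\gamma})_\alpha$.

A measure is determined by its transform, so $\gamma^{(\alpha)}$ is unique and does not depend on $h$. It is a pure point measure with atoms in $L$. If $z\in L\setminus\oplam(W)$, Lemma~\ref{L-cut}(a) lets us choose $h$ with $h(z^\star)=0$, and hence $\gamma^{(\alpha)}(\{z\})=0$.
\end{proof}

\section{On the norm almost periodicity of $\widehat{\gamma}$}

We begin with a lemma about the unit circle.

\begin{lemma}\label{L-bern}
For every $\eps>0$ there are numbers $c_n$ with $\sum_{n\in\ZZ}|c_n|\le8\eps$ such that
\[
z-1=\sum_{n\in\ZZ}c_nz^n\qquad\text{whenever }|z|=1\text{ and }|z-1|\le\eps\,.
\]
\end{lemma}

\begin{proof}
For $\eps\ge1$ the polynomial $z-1$ itself will do. Let $\eps<1$ and $N=\lfloor1/\eps\rfloor$, so that $\eps\le1/N\le2\eps$. The points in question are of the form $z=e^{it}$ with $|t|\le\pi\eps/2\le\pi/(2N)$.

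We work in the Banach algebra of absolutely convergent Fourier series, with the norm $\|\sum a_ne^{int}\|=\sum|a_n|$. There $\|\sin Nt\|=1$. The Taylor coefficients of $\arcsin$ are non-negative and have sum $\pi/2$, so
\[
\varphi(t):=\tfrac1N\arcsin(\sin Nt)
\]
belongs to the algebra and $\|\varphi\|\le\pi/(2N)$. Also, $\varphi(t)=t$ for $|t|\le\pi/(2N)$. We can therefore take the $c_n$ to be the Fourier coefficients of $e^{i\varphi}-1$, since
\[
\|e^{i\varphi}-1\|\le e^{\pi/(2N)}-1\le\frac{e^{\pi/2}-1}{N}\le\frac4N\le8\eps\,.\qedhere
\]
\end{proof}

\begin{theorem}\label{T-nap}
Let $\gamma$ be a Fourier transformable measure supported in a set $\Lambda\subseteq\oplam(W)$, and let $\mu$ be $\widehat{\gamma}$ or one of the measures $(\widehat{\gamma})_\alpha$. If $\eps>0$ and $\chi\in\widehat{G}$ satisfies $|\chi-1|\le\eps$ on $\Lambda$, then
\begin{equation}\label{E-bern}
\|T_\chi\mu-\mu\|_K\le8\eps\,\|\mu\|_K<\infty\qquad\text{for all compact }K\subseteq\widehat{G}\,.
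\end{equation}
For each $\eps>0$, the set of these $\chi$ is relatively dense. In particular, $\mu$ is norm almost periodic.
\end{theorem}

\begin{proof}
Write $\gamma=\check{\nu}\,\omega_h$ by Lemma~\ref{L-fac}. By Lemma~\ref{L-pos}, $\widehat{\gamma}$ is translation bounded, and hence so is $\mu$. With $c_n$ as in Lemma~\ref{L-bern}, consider the finite pure point measure
\[
\rho=\delta_\chi-\delta_0-\sum_{n\in\ZZ}c_n\delta_{n\chi}\,.
\]
The function $\check{\rho}=\chi-1-\sum c_n\chi^n$ vanishes on $\Lambda$, so $\check{\rho}\,\check{\nu}\,\omega_h=\check{\rho}\,\gamma=0$. Applying Lemma~\ref{L-pos} to $\rho*\nu$, we get
\[
0=\omega_{\check{h}}*(\rho*\nu)=\rho*(\omega_{\check{h}}*\nu)=\rho*\widehat{\gamma}\,.
\]
The double series may be rearranged because $\rho$ is finite and $\sum|\check{h}(y^\star)|\,T_y|\nu|$ is translation bounded. By \eqref{E-leb} we also have $\rho*\mu=0$, that is,
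\[
T_\chi\mu-\mu=\sum_{n\in\ZZ}c_nT_{n\chi}\mu\,.
\]
Since $\|\cdot\|_K$ is translation invariant, \eqref{E-bern} follows.

Finally, $V=\{\psi\in\widehat{H}:|\psi-1|<\eps\text{ on }W\}$ is an open neighbourhood of $0$. So the set $\{y:(y,y^\star)\in\cL^0,\ y^\star\in V\}$, formed in the dual CPS, is relatively dense. Each of its elements satisfies $|y(x)-1|=|y^\star(x^\star)-1|<\eps$ for all $x\in\Lambda$.
\end{proof}

\section{Fourier transformability and positive definiteness}\label{S-pd}

\begin{theorem}\label{T-pd}
There is a compact set $W'\supseteq W$ such that every Fourier transformable measure $\gamma$ supported in $\oplam(W)$ can be written as
\[
\gamma=\gamma_1-\gamma_2+i\gamma_3-i\gamma_4\,,
\]
with positive definite measures $\gamma_1,\dots,\gamma_4$ supported in $\oplam(W')$.
\end{theorem}

\begin{proof}
Fix $h\in K_2(H)$ equal to $1$ on $W$. Write it as a finite sum $\sum_ja_jh_j$ with squares $h_j$ and $a_j\in\{\pm1,\pm i\}$, and let $W'=\bigcup_j\supp(h_j)$. Given $\gamma$, write $\gamma=\check{\nu}\,\omega_h$ and $\nu=\sum_{k=0}^3i^k\nu_k$ with finite $\nu_k\ge0$. Then
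\[
\gamma=\sum_{j,k}a_ji^k\,\check{\nu_k}\,\omega_{h_j}\,.
\]
Each $\check{\nu_k}\,\omega_{h_j}$ is supported in $\oplam(W')$. By Lemma~\ref{L-pos} it has a positive transform, so it is positive definite. Now group the terms by the value of $a_ji^k$.
\end{proof}

\begin{remark}
Every positive definite measure is Fourier transformable \cite[Thm.~4.1]{AG}. Hence a measure with Meyer set support is Fourier transformable exactly when it lies in the span of the positive definite measures. This is \cite[Thm.~8.5]{S20}.
\end{remark}

\section{Applications}

We can now state the full theorem.

\begin{theorem}[{\cite[Thm.~9.1]{S20}}]\label{T-main}
Let $G$ be a second countable LCAG, let $\Lambda\subseteq G$ be a Meyer set, and let $\gamma$ be a Fourier transformable measure supported in $\Lambda$. Let $(G,H,\cL)$ be any CPS and $W\subseteq H$ any compact set with $\Lambda\subseteq\oplam(W)$.
\begin{itemize}
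\item[(i)] There is a unique decomposition $\gamma=\gamma_s+\gamma_{0a}+\gamma_{0s}$ into Fourier transformable measures with
\[
\widehat{\gamma_s}=(\widehat{\gamma})_{pp}\,,\qquad
\widehat{\gamma_{0a}}=(\widehat{\gamma})_{ac}\,,\qquad
\widehat{\gamma_{0s}}=(\widehat{\gamma})_{sc}\,.
\]
\item[(ii)] One Meyer set contains the supports of $\gamma_s$, $\gamma_{0a}$ and $\gamma_{0s}$.
\item[(iii)] The measure $\widehat{\gamma}$ and its three parts are norm almost periodic.
\item[(iv)] The supports of $\gamma_s$, $\gamma_{0a}$ and $\gamma_{0s}$ lie in $\oplam(W)$.
\item[(v)] For every $h\in K_2(H)$ equal to $1$ on $W$, there is a finite measure $\nu$ with $\widehat{\gamma}=\omega_{\check{h}}*\nu$ and $(\widehat{\gamma})_\alpha=\omega_{\check{h}}*\nu_\alpha$ for $\alpha\in\{pp,ac,sc\}$.
\item[(vi)] We have $\gamma=\gamma_1-\gamma_2+i\gamma_3-i\gamma_4$, where the $\gamma_j$ are positive definite and are supported in a Meyer set $\Gamma\supseteq\Lambda$ which does not depend on $\gamma$.
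\end{itemize}
\end{theorem}

\begin{proof}
The sets $\oplam(W)$ and $\Gamma=\oplam(W')$ contain $\Lambda$, so they are Meyer sets. Thus (i), (ii), (iv) and (v) follow from Theorem~\ref{T-dec}, (iii) from Theorem~\ref{T-nap}, and (vi) from Theorem~\ref{T-pd}. Our scaling of the Haar measure on $H$ does not affect (v), since a constant factor can be absorbed in $\nu$.
\end{proof}

An autocorrelation of a weighted Dirac comb supported in $\Lambda\subseteq\oplam(W)$ is positive definite, hence Fourier transformable, and is supported in $\Lambda-\Lambda\subseteq\oplam(W-W)$. This leads to a quantitative form of the diffraction results in \cite[Sect.~9]{S20}.

\begin{corollary}
Let $\gamma$ be an autocorrelation of a weighted Dirac comb supported in a Meyer set $\Lambda$, and let $\mu$ be $\widehat{\gamma}$ or one of its three parts. Then $\mu$ is norm almost periodic, and
\[
\|T_\chi\mu-\mu\|_K\le8\,\|\mu\|_K\sup_{x\in\Lambda-\Lambda}|\chi(x)-1|
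\]
for all $\chi\in\widehat{G}$ and all compact $K$. If $\mu\neq0$, its support is relatively dense.
\end{corollary}

\begin{proof}
The first two claims are Theorem~\ref{T-nap}. For the last, choose a compact $K$ with $|\mu|(K)>0$. The $\chi$ with $\|T_\chi\mu-\mu\|_K<|\mu|(K)$ form a relatively dense set. Each of them satisfies $|\mu|(\chi+K)>0$, and so lies in $\supp(\mu)-K$.
\end{proof}

\begin{remark}
For a subset $\Lambda$ of the Fibonacci model set we have $\Lambda-\Lambda\subseteq\oplam([-\tau,\tau])$, where $\tau$ is the golden ratio. For $(y,y^\star)\in\cL^0$, Theorem~\ref{T-nap} gives
\[
\|T_y\mu-\mu\|_K\le16\pi\tau\,|y^\star|\,\|\mu\|_K
\]
for the diffraction of $\Lambda$ and for each of its parts. The bound obtained from the ping-pong lemma in \cite[Sect.~2]{S23a} is of order $|y^\star|^{3/4}$.
\end{remark}

\end{document}
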